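\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}
\title{Legendrian Unknots as Curves in a Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of the theorem of Eliashberg and Fraser \cite{EF1,EF2}: in a tight contact 3-manifold, a Legendrian knot which bounds an embedded disk is determined up to Legendrian isotopy by its invariants $tb$ and $r$ (Theorem~\ref{thm:main}). The idea is to project along a contact vector field transversal to a spanning disk. The knot becomes a simple closed curve in the disk, and shrinking this curve transversally to the dividing set lifts, by integration, to a Legendrian isotopy. In this projection the usual zigzag appears as a finger pushed across the dividing set. The theorem thus reduces to retracting the fingers of a plane curve one at a time.

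The original proof normalizes the characteristic foliation of a spanning disk by eliminating and converting singularities, contracts the knot towards a Legendrian tree, and simplifies a front built from that tree. The shortest proof we know is the one given by Etnyre and Honda for the standard $S^3$ \cite[Section~3.5]{EH}; see also the account in \cite{DG}. It destabilizes a knot with $tb<-1$ by means of Giroux's flexibility theorem and bypasses. For the uniqueness of the knot with $tb=-1$ it appeals to two deep results of Eliashberg \cite{E}, the classification of tight contact structures on the ball and its parametric version.

We keep the plan of Etnyre and Honda, which is to destabilize at outermost dividing arcs until only one arc is left, but we use none of these four tools. A single elementary lemma (Lemma~\ref{lem:annulus}) yields both the destabilization and the uniqueness, in an arbitrary tight manifold. No singular point of a characteristic foliation is ever examined or modified in our argument. Apart from the textbook facts recalled in Section~\ref{sec:prelim}, we quote only the general position theorem that a spanning disk can be made convex. That theorem is also the first step in \cite{EH}, and it involves neither tightness nor isotopy of knots.

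Several ingredients are known, and we prove them in order to keep the whole argument in view. Lemma~\ref{lem:charts} is standard (see \cite{FT} and \cite[Section~2.6]{Ge}). Lemmas~\ref{lem:cylinder} and~\ref{lem:closed} go back to Giroux (see \cite{Gi,Ho}). Lemma~\ref{lem:lift} is an explicit case of the Legendrian realization principle of Kanda and Honda (see \cite{EH,Ho}), and Lemma~\ref{lem:annulus} is its one-parameter version; for a related uniqueness result on ribbon surfaces see \cite{St}. Eagles and Rong \cite{ER} use the same projection, and the lifting of curves to Legendrian arcs, to define invariants of Legendrian knots. Our contribution is to observe that lifting curves is enough for the whole classification.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Contact structures and the invariants $tb$ and $r$}

Throughout, $M$ is a connected 3-manifold, not necessarily compact, with a co-oriented contact structure $\xi$, and knots are oriented. A knot is {\it topologically trivial} if it bounds an embedded disk. For such a Legendrian knot $L$, the number $tb(L)$ is the intersection number of the disk with a push-off of $L$ along a vector field transversal to $\xi$. The number $r(L)$ is the winding number of the tangent vector of $L$ in a trivialization of $\xi$ over the disk.

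The structure $\xi$ is {\it tight} if no embedded disk with Legendrian boundary is transversal to $\xi$ along its boundary. Equivalently, {\it no topologically trivial Legendrian knot has $tb=0$}. In a tight manifold $r(L)$ does not depend on the disk \cite{E}, a fact which is implicit in the statement of the Main Theorem.

The {\it standard} $\R^3$ carries the contact form $dz-y\,dx$. We denote its $x$-axis by $\ell$, and its contact dilations by $\delta_\kappa(x,y,z)=(\kappa x,\kappa y,\kappa^2z)$. A {\it chart} is a co-orientation preserving contact embedding $\varphi:B\to M$ of an open box centered at $0\in\R^3$. By Darboux's theorem every point is the center of a chart, and at a point of a Legendrian knot $L$ one can arrange that $\varphi^{-1}(L)=\ell\cap B$. We also use the fact that a Legendrian isotopy extends to a contact isotopy of $M$ \cite[Theorem~2.6.2]{Ge}.

\subsection{The standard unknot and the zigzag}\label{sec:models}

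We choose models of these two curves whose projections to the $(y,z)$-plane are easy to see. The {\it standard unknot} is the Legendrian curve
$$U(s)=\left(\tfrac12\sin 2s,\ \sin s,\ \cos s-\tfrac23\cos^3 s\right).$$
Its $(x,y)$-projection is a figure eight, and $tb(U)=-1$, $r(U)=0$. Since $z$ has the sign of $\cos s$, and $z'\ne0$ where $y'=0$, we have:
\begin{itemize}
\item[(U)] The $(y,z)$-projection of $U$ is an embedded circle which crosses the line $y=0$ exactly twice.
\end{itemize}

Next, fix a smooth compactly supported function $\eta\le0$ on $\R$ which takes the value $-1$ exactly twice, both times with $\eta'\neq0$, and satisfies $\int\eta(1+\eta)\,ds=0$. The last condition can be met because the integrand is negative where $-1<\eta<0$ and positive where $\eta<-1$. The {\it zigzag} $Z$ is a Legendrian curve given by
$$y=\eta(s),\qquad x'=1+\eta,\qquad z'=\eta(1+\eta),\qquad z=0\ \text{ for } s\ll0.$$
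It coincides with $\ell$ outside a compact set. As $(x+z)'=(1+\eta)^2$, the function $x+z$ increases strictly along $Z$. So the front of $Z$ in the $(x,z)$-plane has two cusps and no crossings. The contactomorphism $\sigma(x,y,z)=(x,y+1,z+x)$ takes $\ell$ to the line $\{y=1,\ z=x\}$, and the same formula shows:
\begin{itemize}
\item[(Z)] The $(y,z)$-projection of $\sigma(Z)$ is an embedded curve in $\{y\le1\}$ along which $z$ increases. It coincides with the line $y=1$ outside a compact set, and it crosses the line $y=0$ exactly twice.
\end{itemize}

Suppose that $\varphi^{-1}(L)=\ell\cap B$. Replacing $\ell$ by $\delta_\kappa(Z)$, scaled so that the change takes place inside $B$, produces a {\it stabilization} of $L$. We call it $S_-L$ if $L$ is oriented by increasing $x$, and $S_+L$ otherwise. Stabilization preserves the knot type, and the usual count of cusps gives
\begin{equation}\label{eq:stab}
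tb(S_\pm L)=tb(L)-1,\qquad r(S_\pm L)=r(L)\pm1.
\end{equation}

\begin{Lem}\label{lem:charts}
\begin{enumerate}
\item[a)] The Legendrian isotopy class of the knot $\varphi(\delta_\kappa U)$ does not depend on the chart $\varphi$, on the small number $\kappa>0$, or on the orientation. We denote this class again by $U$.
\item[b)] The operations $S_+$ and $S_-$ are well defined on Legendrian isotopy classes, and they commute.
\end{enumerate}
\end{Lem}

\begin{proof}
Varying $\kappa$ gives an isotopy. So only the germ of $\varphi$ at $0$ matters, and the class is constant along smooth paths of germs (in b), of germs taking $\ell$ into $L$). The contactomorphisms $(x,y,z)\mapsto(x+x_0,\,y+y_0,\,z+z_0+y_0x)$ move the center of a chart to any nearby point, and those with $y_0=z_0=0$ move it along $L$. Since $M$ and $L$ are connected, it suffices to compare two charts with the same center.

Let $\psi$ be their transition map. It preserves the plane $dz=0$ at the origin. By Taylor's formula, the path $\delta_\kappa^{-1}\psi\,\delta_\kappa$ therefore extends smoothly to $\kappa=0$, where it has the form
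$$(x,y,z)\mapsto\big(T(x,y),\ mz+q(x,y)\big)$$
with $T$ linear, $q$ quadratic and $m>0$. Such a map is contact exactly when $m=\det T$ and $dq=T^*(y\,dx)-my\,dx$. These maps thus form a copy of the connected group $GL_2^+(\R)$, and $\psi$ is joined to the identity. In b) the map $\psi$ preserves the oriented axis $\ell$. The matrices $T$ with this property also form a connected group, so the whole path can be chosen to preserve $\ell$.

To finish a), note that the contactomorphism $(x,y,z)\mapsto(-x,-y,z)$ takes $U(s)$ to $U(-s)$. To finish b), transport the chart by a contact isotopy extending a given isotopy of $L$, and perform $S_+$ and $S_-$ in disjoint charts.
\end{proof}

\subsection{Convex disks}

The following general position theorem is due to Giroux \cite{Gi} for closed surfaces, and to Kanda \cite{Ka} and Honda \cite[Proposition~3.1]{Ho} for surfaces with Legendrian boundary. It holds in every contact 3-manifold.

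\begin{Thm}\label{thm:convex}
Let $L$ be a Legendrian knot with $tb(L)<0$ which bounds an embedded disk. After a $C^0$-small perturbation fixing $L$, the disk is \emph{convex}, i.e.\ transversal to a contact vector field defined in its neighborhood.
\end{Thm}

\subsection{Main Theorem}

\begin{Thm}[Eliashberg--Fraser]\label{thm:main}
In a tight contact 3-manifold, any two topologically trivial Legendrian knots with equal values of $tb$ and equal values of $r$ are Legendrian isotopic. More precisely, every such knot $L$ belongs to the class $S_+^aS_-^bU$, where the integers $a,b\ge0$ are given by $a+b=-1-tb(L)$ and $a-b=r(L)$.
\end{Thm}

The proof is completed in Section~\ref{sec:mainProof}.

\section{Manipulation of curves in a convex disk}\label{sec:manip}

In this section $\xi$ is tight, and $D$ is a convex disk bounded by a Legendrian knot $L$ with $tb(L)<0$. The goal is Lemma~\ref{lem:annulus}, which turns isotopies of curves in $D$ into Legendrian isotopies.

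\subsection{The cylinder over the disk}

The flow of the contact vector field embeds $D\times(-\eps,\eps)$ in $M$, with $D=D\times0$, in such a way that $\xi$ is defined by a form
$$\alpha=u\,dt+\beta,$$
where $u$ is a function and $\beta$ a 1-form on $D$. The contact condition says that $\omega=u\,d\beta+\beta\wedge du$ is an area form, and we orient $D$ by it. Since $L$ is Legendrian, $\beta$ vanishes on $T\p D$.

The {\it dividing set} is $\Gamma=\{u=0\}$. Along $\Gamma$ we have $\beta\wedge du\neq0$. Hence $\Gamma$ is a compact 1-manifold transversal to the line field $\ker\beta$, and in particular to $\p D$. It meets $\p D$, since otherwise $\p_t$ would be transversal to both $\xi$ and $D$ along $L$, giving $tb(L)=0$. On $D\setminus\Gamma$ put $\lambda=\beta/u$. There $\xi=\ker(dt+\lambda)$ and
\begin{equation}\label{eq:area}
d\lambda=\omega/u^2 .
\end{equation}

\begin{Lem}\label{lem:cylinder}
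The inclusion of $D=D\times0$ extends to a co-orientation preserving contact embedding of $(D\times\R,\ker\alpha)$ into $M$.
\end{Lem}

\begin{proof}
Define a vector field $W$ on $D$ by $\iota_W\omega=u\beta$. It vanishes on $\Gamma$ and is tangent to $\p D$, so its flow $f_\tau$ exists for all $\tau\in\R$ and fixes $\Gamma$. Off $\Gamma$ we have $\iota_Wd\lambda=\lambda$, whence $\lambda(W)=0$ and $f_\tau^*\lambda=e^\tau\lambda$. Let $h(t)=\eps\tanh(t/\eps)$. The diffeomorphism
$$D\times\R\to D\times(-\eps,\eps),\qquad (p,t)\mapsto\big(f_{\log h'(t)}(p),\,h(t)\big),$$
is the identity on $D\times0$ and pulls $dt+\lambda$ back to $h'(t)(dt+\lambda)$. By continuity it preserves $\xi$ over $\Gamma$ as well.
\end{proof}

From now on we regard $D\times\R$ as a subset of $M$, and we write $\pi:D\times\R\to D$ for the projection.

\subsection{The dividing set}

\begin{Lem}\label{lem:closed}
The set $\Gamma$ has no closed components.
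\end{Lem}

\begin{proof}
Suppose that $C$ is an outermost closed component, and let $R$ be the component of $D\setminus\Gamma$ just outside it. Since $\Gamma$ contains an arc, $R$ also borders on some arc of $\Gamma$. Let $c\subset R$ be a counterclockwise circle parallel to $C$. When $c$ moves in $R$, the period $\oint_c\lambda$ changes by the signed $d\lambda$-area swept out. By \eqref{eq:area}, $R$ has infinite area near $C$ and near the arc. So the period tends to $-\infty$ as $c$ shrinks towards $C$, and it becomes arbitrarily large as a part of $c$ is pushed out towards the arc. In between there is an embedded circle $c\subset R$ with period $0$.

Integrating $dt=-\lambda$ lifts this circle to a Legendrian knot. The knot bounds the graph of a function on the disk enclosed by $c$. Along the knot, $\p_t$ is transversal both to this graph and to $\xi$. Hence $tb=0$, which contradicts tightness.
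\end{proof}

Near a compact arc of $\Gamma$ the line field $\ker\beta$ is nonsingular and transversal to the arc. So $\beta=g\,dz$ there, for some functions $z$ and $g\ne0$. Putting $y=-u/g$ we get
\begin{equation}\label{eq:std}
\alpha=g\,(dz-y\,dt),\qquad \Gamma=\{y=0\}.
\end{equation}
The contact condition gives $dy\wedge dz\neq0$, so $(y,z)$ are coordinates near the arc. We call them {\it standard coordinates}. Multiplying $y$ and $z$ by the same nonzero constant gives standard coordinates again.

\subsection{Lifting curves and isotopies}

Call a Legendrian knot $K\subset D\times\R$ {\it graphical} if $\pi|_K$ is an embedding and $\pi(K)$ meets $\Gamma$. For instance, $L$ is graphical. At its {\it crossings} with $\Gamma$ the curve $\pi(K)$ is tangent to $\ker\beta$, and hence transversal to $\Gamma$.

A curve disjoint from $\Gamma$ has a closed Legendrian lift only if its period vanishes. For a curve which crosses $\Gamma$, any period can be absorbed at one crossing.

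\begin{Lem}\label{lem:lift}
Let $c\subset\Int D$ be an embedded circle which meets $\Gamma$ and is tangent to $\ker\beta$ in a neighborhood of $c\cap\Gamma$. After a $C^0$-small change of $c$ near one of its crossings, which creates no new crossings, $c$ is the projection of a graphical knot.
\end{Lem}

\begin{proof}
The form $\lambda|_c$ vanishes near the crossings, so it is smooth on all of $c$. In standard coordinates at the chosen crossing, $c$ is a segment $z=\zeta$. Orient $c$ by increasing $y$ there, and put $P=\oint_c\lambda$. Start just after the crossing at height $t=0$, and lift $c$ by integrating $dt=-\lambda$. We obtain a Legendrian arc which returns to the crossing at height $t=-P$.

Fix a smooth function $\chi$ with $\chi=-1$ on $(-\infty,-1]$, $\chi=0$ on $[1,\infty)$, and $\chi'$ even. Then $G(w)=\int_{-1}^w v\chi'(v)\,dv$ vanishes for $|w|\ge1$. For a small $\eps>0$, replace the part of the lift over $|y|\le\eps$ by the arc
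\begin{equation}\label{eq:close}
t=P\,\chi(y/\eps),\qquad z=\zeta+\eps P\,G(y/\eps).
\end{equation}
This arc satisfies $dz=y\,dt$ and joins the two ends smoothly. Its projection is a graph over the $y$-axis which lies within $O(\eps)$ of the segment it replaces.
\end{proof}

\begin{Lem}\label{lem:annulus}
Let $K_0$ and $K_1$ be graphical knots whose projections bound an annulus $A\subset D$. Suppose that every component of $\Gamma\cap A$ is an arc from $\pi(K_0)$ to $\pi(K_1)$. Then $K_0$ and $K_1$, given parallel orientations, are Legendrian isotopic.
\end{Lem}

\begin{proof}
Choose a function $f$ on $D$ whose graph contains both knots. Using $t-f$ in place of $t$ keeps $u$ and replaces $\beta$ by $\beta+u\,df$. So we may assume that both knots lie in $\{t=0\}$, and then $\beta$ vanishes on $T\p A$.

Each arc of $\Gamma\cap A$ now has a neighborhood in $A$ which is a strip $\{|y|\le\rho,\ 0\le z\le1\}$ in standard coordinates, with $z=i$ on $\pi(K_i)$. After narrowing the strips, extend the functions $z$ to a fibration $z:A\to[0,1]$ with $z=i$ on $\pi(K_i)$. (Identify $A$ with $S^1\times[0,1]$ so that the arcs are vertical, and patch $z$ with the height function by a partition of unity on $S^1$.) The fibers $c_\zeta=\{z=\zeta\}$ are circles tangent to $\ker\beta$ near $\Gamma$. Their periods $P(\zeta)$ depend smoothly on $\zeta$, and $P(0)=P(1)=0$.

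Lift all the circles $c_\zeta$ as in the proof of Lemma~\ref{lem:lift}, using \eqref{eq:close} in one fixed strip and with one fixed $\eps<\rho$. If $\eps$ is small, then for every $w$ the map $\zeta\mapsto\zeta+\eps P(\zeta)G(w)$ is an increasing diffeomorphism of $[0,1]$. So the modified arcs stay in the strip, and the modified circles are embedded. Their lifts form a smooth family of Legendrian knots. For $\zeta=0,1$ the form $\lambda|_{c_\zeta}$ is zero, so the family begins at $K_0$ and ends at $K_1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{General scheme of proof}

We keep the setting of Section~\ref{sec:manip}. Let $K$ be a graphical knot, and let $\Delta\subset D$ be the disk bounded by $\pi(K)$. By Lemma~\ref{lem:closed}, $\Gamma\cap\Delta$ consists of disjoint arcs, which we call the {\it chords} of $K$. Lemma~\ref{lem:annulus} allows us to shrink $\Delta$ at will, as long as no chord is lost or broken:
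\begin{itemize}
\item[($*$)] If the projection of a graphical knot $K_1$ bounds a disk in $\Int\Delta$ which meets each chord of $K$ in exactly one arc, then $K_1$, suitably oriented, is Legendrian isotopic to $K$.
\end{itemize}
We apply this in two ways.
\begin{enumerate}
\item If there is one chord, we shrink $\Delta$ to the small disk described in (U).
\item If there are several, we shrink the part of $\Delta$ beyond an outermost chord to the small finger described in (Z).
\end{enumerate}

\subsection{Removing a chord}

\begin{Prop}\label{prop:chords}
A graphical knot $K$ with $k$ chords, oriented in either way, belongs to a class $S_+^aS_-^bU$ with $a+b=k-1$.
\end{Prop}

\begin{proof}
We use induction on $k$. Choose a chord $\gamma$ which cuts off from $\Delta$ a closed half-disk $H$ containing no other chord. Around an interior point of $\gamma$ take a small square $Q=\{|y|,|z|\le N\}\subset\Int\Delta$ in standard coordinates, with $Q\cap\Gamma=\{y=0\}\subset\gamma$. By rescaling $y$ and $z$, we can make $g$ positive in \eqref{eq:std} and $N$ as large as we wish. Put $x=t$. Changing the signs of both $x$ and $y$ if necessary, we have $H\cap Q=\{y\le0\}$. Now $Q\times\R$ is a large piece of the standard $\R^3$, and $\pi$ is its projection to the $(y,z)$-plane.

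Suppose that $k=1$. The set $Q\times\R$ contains the standard unknot $U$. By (U), its projection bounds a disk which meets $\gamma$ in one arc. So $K$ belongs to the class $U$, by ($*$) and Lemma~\ref{lem:charts}a).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[thick] (1.5,0) ellipse (3.5 and 2);
\filldraw[fill=gray!20,thick,rounded corners=4pt]
 (0.5,1.15)--(4.1,1.15)--(4.1,-1.15)--(0.5,-1.15)--(0.5,-0.25)--(-0.5,-0.25)--(-0.5,0.25)--(0.5,0.25)--cycle;
\draw[dotted,thick] (0.5,-0.4)--(0.5,0.4);
\draw[dashed] (0,-1.81)--(0,1.81);
\draw[dashed] (2.2,-1.96)--(2.2,1.96);
\draw[dashed] (3.4,-1.68)--(3.4,1.68);
\draw (-0.8,-0.8) rectangle (0.8,0.8);
\node at (-1.45,0) {$H$};
\node at (-0.55,0.55) {$Q$};
\node at (-0.2,1.35) {$\gamma$};
\node at (1.5,0) {$\Delta'$};
\node at (5.2,1.2) {$\pi(K)$};
\end{tikzpicture}
\caption{The chords are dashed, and the $y$-axis points to the right. The shaded disk is $\Delta'$ with the finger attached.}
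\label{fig:finger}
\end{figure}

Suppose that $k\ge2$. Cut $\Delta$ along an arc parallel to $\gamma$ which runs across $Q$ along the line $y=1$, and discard the side containing $H$. Slightly shrinking and rounding the rest, we get a disk $\Delta'\subset\Int\Delta\setminus H$ which meets each chord other than $\gamma$ in one arc and satisfies $\Delta'\cap Q=\{y\ge1\}$ (Figure~\ref{fig:finger}). We choose $\p\Delta'$ tangent to $\ker\beta$ near its crossings. These crossings exist because $k\ge2$, and they lie outside $Q$. By Lemma~\ref{lem:lift}, after a small change near one of them, $\p\Delta'$ is the projection of a graphical knot $K'$ with $k-1$ chords.

Over $Q$, the knot $K'$ is a Legendrian lift of the line $y=1$. After a translation of the coordinate $x$, it therefore coincides there with $\sigma(\ell)=\{y=1,\ z=x\}$. Since $N$ is large, we can replace $\sigma(\ell)$ by $\sigma(Z)$ inside $Q\times\R$. The resulting knot $K''$ is a stabilization of $K'$, performed in the chart $\sigma$.

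By (Z), the knot $K''$ is graphical, and its projection bounds the union of $\Delta'$ with a finger in $Q$ which meets $\gamma$ in one arc. This disk meets every chord of $K$ in one arc. By ($*$), $K$ is Legendrian isotopic to $K''$, that is, to $S_+K'$ or $S_-K'$ for the corresponding orientation of $K'$. The induction hypothesis for $K'$ and Lemma~\ref{lem:charts}b) finish the proof.
\end{proof}

\subsection{Proof of Main Theorem}\label{sec:mainProof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a topologically trivial Legendrian knot in a tight $(M,\xi)$. Then $tb(L)<0$, since otherwise stabilizing $tb(L)$ times would give a topologically trivial knot with $tb=0$. By Theorem~\ref{thm:convex}, $L$ bounds a convex disk $D$, and $L$ is a graphical knot in $D\times\R$. By Proposition~\ref{prop:chords}, it belongs to a class $S_+^aS_-^bU$. Formula \eqref{eq:stab} gives
$$tb(L)=-1-a-b,\qquad r(L)=a-b.$$
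So $tb(L)$ and $r(L)$ determine $a$ and $b$. By Lemma~\ref{lem:charts}, these in turn determine the Legendrian isotopy class of $L$.
\end{proof}

\end{document}
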